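\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[One component regularity for the 3-D MHD system]
{On the one component regularity for the 3-D MHD system with arbitrary viscosity and resistivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given any positive viscosity $\nu$ and resistivity $\eta$, we prove that a strong solution $(u,b)$ of the 3-D incompressible MHD system blows up at a finite time $T^\star$ only if
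$\sup_{t<T^\star}\|\nabla(u(t)\cdot e)\|_{L^p}=\infty$ for every unit vector $e$ and every $p>4$. Nothing is assumed on the magnetic field or on the two other components of the velocity. When $\nu=\eta$, we prove in addition that $u\cdot e$ does not belong to $L^q([0,T^\star[;L^p)$ if $\frac2q+\frac3p\le\frac12$.
\end{abstract}
\maketitle

\section{Introduction}

We study the breakdown of regular solutions to the 3-D incompressible magnetohydrodynamics system
\[
(MHD)\qquad\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla\Pi=b\cdot\nabla b,\qquad (t,x)\in\R^+\times\R^3,\\
\partial_tb+u\cdot\nabla b-\eta\Delta b=b\cdot\nabla u,\\
\dive u=\dive b=0.
\end{array}\right.
\]
Here $u$ is the velocity, $b$ the magnetic field and $\Pi$ the total pressure. The viscosity $\nu$ and the resistivity $\eta$ are positive constants. We write $U=(u,b)$. Our starting point is the following classical result (see \cite{ST}).

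\begin{thm}\label{local}
Let $u(0)$ and $b(0)$ be divergence free vector fields in $H^1(\R^3)$. Then $(MHD)$ has a unique maximal solution in $C([0,T^\star[;H^1)\cap L^2_{\rm loc}([0,T^\star[;H^2)$. It is smooth on $]0,T^\star[$ with values in every $H^k$. If $T^\star$ is finite, then $\|\nabla U(t)\|_{L^2}$ is unbounded on $[0,T^\star[$.
\end{thm}

This solution satisfies the energy identity
\begin{equation}\label{energy}
\|U(t)\|_{L^2}^2+2\int_0^t\bigl(\nu\|\nabla u\|_{L^2}^2+\eta\|\nabla b\|_{L^2}^2\bigr)dt'=\|U(0)\|_{L^2}^2,
\end{equation}
and the system is invariant under $U\mapsto\lambda U(\lambda^2t,\lambda x)$. He and Xin \cite{HX1} and Zhou \cite{Zhou} proved that the scaling invariant condition $u\in L^q_t(L^p)$, with $\frac2q+\frac3p=1$ and $p>3$, prevents blow up without any hypothesis on $b$.

For the Navier-Stokes system, which is the case $b=0$, a single component of $u$ is enough. Neustupa, Novotn\'y and Penel \cite{NNP} proved this for $u_3\in L^q_t(L^p)$ with $\frac2q+\frac3p\le\frac12$. Chemin and Zhang \cite{CZ} obtained a scaling invariant criterion in Sobolev spaces, which was extended in \cite{HLLZ}. Chae and Wolf \cite{CW} reached $\frac2q+\frac3p<1$, and the limiting line was treated in \cite{WWZ} with a Lorentz norm in time.

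It is thus natural to ask whether one component of the velocity controls $(MHD)$. Yamazaki \cite{Y2} pointed out that this was open, even for norms which are not scaling invariant. Existing criteria complement the condition on $u_3$ by a condition on the magnetic field \cite{Liu}, on one component of the current \cite{Y1}, or on one component of the vorticity \cite{Y2}. The recent work \cite{Guo} uses one component of $b$ and one of the current. Other criteria involve only the velocity, but all three of its components, for instance through $\partial_3u$ (see \cite{CaoWu,HMWZ}).

The closest result is due to Chen, Qian and Zhang \cite{CQZ}. For $\nu=\eta$, they extended the method of \cite{CW,WWZ} to conditions on $u_3$ and $b_3$. Since $b_3$ can be estimated in terms of $u_3$ (see \cite{Y1,Y2}), this yields a criterion on $u_3$ alone when $\nu=\eta$ and $\frac2q+\frac3p<\frac12$. The method rests on a maximum principle which is lost when $\nu\ne\eta$. In that case we know of no criterion involving only one component of the velocity, whatever the norm.

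Our main result answers the question for all values of the coefficients.

\begin{thm}\label{main}
Let $\nu$ and $\eta$ be positive, and let $U$ be a maximal solution given by Theorem~\ref{local}. If $T^\star$ is finite, then for any unit vector $e$ and any $p$ in $]4,\infty]$,
\[
\sup_{t<T^\star}\|\nabla(u(t)\cdot e)\|_{L^p}=\infty.
\]
\end{thm}

In particular, no component of the velocity can remain Lipschitz up to a singularity. For equal coefficients, we also reach the line of \cite{NNP}.

\begin{thm}\label{equal}
Assume that $\nu=\eta$. If $T^\star$ is finite, then for any unit vector $e$,
\[
\|u\cdot e\|_{L^q([0,T^\star[;L^p)}=\infty\quad\hbox{whenever}\quad\frac2q+\frac3p\le\frac12\,\cdotp
\]
\end{thm}

In Theorem~\ref{equal}, we claim novelty only for the case of equality, which includes $L^\infty_t(L^6)$ and $L^4_t(L^\infty)$. Let us stress that neither criterion is scaling invariant. We do not know whether a scaling invariant norm of one velocity component controls $(MHD)$.

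\section{Main ideas and structure of the proof}

After a rotation and a translation in time, we may assume that $e=(0,0,1)$ and that $U(0)$ belongs to every $H^k$. Except in the last section, we argue by contradiction and suppose that
\begin{equation}\label{H}
T^\star<\infty\quad\hbox{and}\quad\sup_{t<T^\star}\|\nabla u_3(t)\|_{L^p}<\infty\quad\hbox{for some }p\in\,]4,\infty].
\end{equation}
Together with \eqref{energy}, this implies that $u_3$ is bounded.

Let us first describe the difficulty. Denote by $\varrho_u$ and $\varrho_b$ the integrals of $|u|^2$ and $|b|^2$ over the horizontal plane of height $x_3$. Up to a flux carried by $u_3$ and $b_3$, they satisfy
\[
\partial_t(\varrho_u+\varrho_b)-\partial_3^2(\nu\varrho_u+\eta\varrho_b)\le0.
\]
If $\nu=\eta$, this bounds $\varrho_u+\varrho_b$, which is a scaling invariant quantity. If $\nu\ne\eta$, the term $(\eta-\nu)\partial_3^2\varrho_b$ is as large as the main one. We need a scaling invariant bound on $b$ which does not depend on the size of $u$.

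We obtain it from the key idea of \cite{CZ}. A divergence free vector field is determined, through the horizontal Biot-Savart law, by the third component of its curl and the vertical derivative of its third component. The transport term then disappears from $L^r$ estimates on these scalars. We apply this to the magnetic field. Let $j=\partial_1b_2-\partial_2b_1$, let $S$ be a smooth cut-off to the horizontal frequencies $|\xi_\h|\le4/3$, and let $P={\rm Id}-S$. Then
\begin{equation}\label{BS}
b_\h=\nabla_\h^\perp\psi+g\quad\hbox{with}\quad\psi=P\Delta_\h^{-1}j\quad\hbox{and}\quad g=Sb_\h-P\nabla_\h\Delta_\h^{-1}\partial_3b_3 .
\end{equation}
We set $\gamma=(g,b_3)$, so that $b=(\nabla_\h^\perp\psi,0)+\gamma$, and we set $\cL=\partial_t+u\cdot\nabla-\eta\Delta$. For planar fields, the maximum principle for the magnetic stream function is the mechanism behind Zeldovich's anti-dynamo theorem \cite{Z}. It survives under \eqref{H}.

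\begin{prop}\label{stream}
The functions $\psi$ and $b_3$ are bounded on $[0,T^\star[\times\R^3$, and we have $\nabla b_3\in L^4_t(L^4)$ and $\gamma\in L^{9/2}_t(L^\infty)$. Moreover, there is $\kappa>0$ with the following property. If $\cL\theta=0$ and $\theta(s)=\psi(s)$, then
\begin{equation}\label{close}
\|\psi(t)-\theta(t)\|_{L^\infty}\le C(t-s)^\kappa\quad\hbox{for }s<t<T^\star.
\end{equation}
\end{prop}

Next we use the equation on $u_3$ to remove most of the pressure. Splitting the pressure into a vertical average and a part given by $\partial_3\Pi$ goes back to Cao and Titi \cite{CT}. The second part contains $\partial_tu_3$. We absorb this term into the unknown, in the spirit of Wolf's local pressure projection \cite{W}. Let $J=e^{\partial_3^2}$. Then ${\rm Id}-J=\partial_3\cK$, where $\cK$ is the convolution in $x_3$ with a function of $L^1(\R)\cap L^\infty(\R)$. We define
\begin{equation}\label{gauge}
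\Theta=\cK u_3,\quad v=u-\nabla\Theta,\quad V=(v,b),\quad\pi=J\Pi+\cK(b\cdot\nabla b_3-u\cdot\nabla u_3).
\end{equation}
By \eqref{H}, $\nabla\Theta$ belongs to $L^\infty_t(L^p)$. We then estimate $V$ in $L^m$ with $m$ slightly greater than $2$. The cancellations of the energy identity are lost only up to terms of size $m-2$, and these are controlled by the bound on $\psi$.

\begin{prop}\label{Lm}
There is $m>2$ such that $V\in L^\infty_t(L^m)$ and $\pi\in L^2_t(L^\infty_\vv(L^m_\h))$.
\end{prop}

The main step is to localize this estimate. As in \cite{CW}, the weight is modelled on the one dimensional backward heat kernel in $x_3$. We multiply it by a horizontal cut-off which is $K$ times wider. If $N$ denotes the scaled local $L^m$ integral of $V$, the horizontal flux is negligible as soon as $K\gg N^{1/m}$. The error due to $\nu\ne\eta$ involves only $b$, and we bound it by the area $K^2$. This leads to $N\lesssim1+N^{2/m}$, which closes precisely because $m>2$.

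\begin{prop}\label{morrey}
For any $t<T^\star$ and any cube $\cC$ of side $r$, we have $\int_\cC|U(t,x)|^2dx\le Cr$.
\end{prop}

This bound is scaling invariant but not small. It is however enough to make $\psi$ uniformly continuous. We then conclude with the following result, in which \eqref{H} is not assumed.

\begin{thm}\label{cont}
Let $U$ be as above, with $T^\star<\infty$. Then the following properties cannot all hold:
\begin{itemize}
\item $U\in L^\infty_t(\dot B^{-1}_{\infty,\infty})$ and $u_3\in L^2_t(L^\infty)$;
\item for any $\eps>0$, one can write $b=(\nabla_\h^\perp\psi_\eps,0)+\gamma_\eps$ with $|\psi_\eps|\le\eps$ and $\gamma_\eps\in L^2_t(L^\infty)$.
\end{itemize}
\end{thm}

Section 3 contains two general lemmas. Propositions~\ref{stream}, \ref{Lm} and~\ref{morrey} are proved in Sections 4, 5 and 6. In Section 7 we prove Theorem~\ref{cont} and deduce Theorem~\ref{main}. Section 8 is devoted to Theorem~\ref{equal}.

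Let us fix some notation. We write $x_\h=(x_1,x_2)$, $b_\h=(b_1,b_2)$, $\nabla_\h^\perp=(-\partial_2,\partial_1)$, $\curl_\h F=\partial_1F_2-\partial_2F_1$ and $\mu=\min(\nu,\eta)$. The space $L^a_\vv(L^c_\h)$ is $L^a(\R_{x_3};L^c(\R^2))$. Norms in time are taken over $[0,T^\star[$ unless otherwise stated. The constants $C$, and those implied by $\lesssim$, may depend on $\nu,\eta,p,T^\star$, the data and the bound \eqref{H}, but never on time. By \eqref{energy} and the inequality $\|U\|^2_{L^\infty_\vv(L^2_\h)}\le2\|U\|_{L^2}\|\partial_3U\|_{L^2}$, we have
\begin{equation}\label{apriori}
U\in L^2_t(L^s)\ \hbox{ for }2\le s\le6,\qquad U\in L^4_t(L^s_\vv(L^2_\h))\ \hbox{ for }2\le s\le\infty.
\end{equation}

\section{Some estimates related to transport and to stream functions}

The first lemma is classical. What matters is that its constant does not depend on $u$.

\begin{lem}\label{nash}
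Let $\theta$ be a regular solution of $\cL\theta=f+\dive G$ on $[s,t]$, with $\theta(s)=0$. If $\frac2a+\frac3c<2$, then
\[
\|\theta(t)\|_{L^\infty}\le C(t-s)^{1-\frac1a-\frac3{2c}}\|f\|_{L^a([s,t];L^c)}+C(t-s)^{\frac18}\|G\|_{L^4([s,t];L^{12})},
\]
where $C$ depends only on $\eta$, $a$ and $c$.
\end{lem}

\begin{proof}
Let $\phi$ solve $\partial_\tau\phi+u\cdot\nabla\phi+\eta\Delta\phi=0$ for $\tau<t$, where $\phi(t)$ is a smooth probability density with compact support. Then
\[
\int\theta(t)\phi(t)\,dx=\int_s^t\!\!\int(f\phi-G\cdot\nabla\phi)\,dx\,d\tau.
\]
The function $\phi(\tau)$ remains a probability density. As $u$ is divergence free, we have for $1<r\le2$ (see \cite[Lemma 3.1]{CZ})
\[
\|\phi(\tau)\|_{L^r}^r+\eta r(r-1)\int_\tau^{\tau'}\!\!\int|\nabla\phi|^2\phi^{r-2}=\|\phi(\tau')\|_{L^r}^r\quad\hbox{for }\tau<\tau'\le t.
\]
Nash's argument \cite{Nash} uses only these facts, and gives $\|\phi(\tau)\|_{L^r}\le C(t-\tau)^{-\frac32(1-\frac1r)}$ for all $r\ge1$. The bound on the term in $f$ follows from H\"older's inequality.

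For the term in $G$, take $r=12/11$ and $I_\delta=\{\tau\ge s:\ \delta\le t-\tau\le2\delta\}$. Since
\[
\|\nabla\phi\|_{L^r}^2\le\|\phi\|_{L^r}^{2-r}\int|\nabla\phi|^2\phi^{r-2},
\]
we get $\|\nabla\phi\|_{L^2(I_\delta;L^r)}\le C\delta^{-1/8}$. The contribution of $I_\delta$ is thus at most $C\delta^{1/8}\|G\|_{L^4([s,t];L^{12})}$. We sum over $\delta=2^{-n}(t-s)$, $n\ge1$, and take the supremum over $\phi(t)$.
\end{proof}

For $2\le m\le3$ and a positive bounded weight $w$ with $|\nabla w|/w$ bounded, we set
\[
\cE_w=\int w|V|^m,\qquad\cD_w=\int w|V|^{m-2}|\nabla V|^2,\qquad\cB_w=\int w|V|^{m-2}|b|^4 .
\]

\begin{lem}\label{quartic}
There is an absolute constant $C$ such that
\[
\cB_w\le C\|\psi\|_{L^\infty}^2\Bigl(\cD_w+\int\frac{|\nabla_\h w|^2}w|V|^m\Bigr)+C\|\gamma\|_{L^\infty}^2\cE_w .
\]
The same holds with $V$ replaced by $b$.
\end{lem}

\begin{proof}
We write $|b|^4=|b|^2\,b\cdot\bigl((\nabla_\h^\perp\psi,0)+\gamma\bigr)$ and integrate by parts. As $|b|\le|V|$, this gives
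\[
\cB_w\le C\|\psi\|_{L^\infty}\int|V|^{m-2}|b|^2\bigl(w|\nabla V|+|\nabla_\h w||V|\bigr)+\|\gamma\|_{L^\infty}\int w|V|^{m-1}|b|^2 .
\]
By the Cauchy-Schwarz inequality, we can factor out $\cB_w^{1/2}$, and the result follows.
\end{proof}

\section{Proof of the estimate for the magnetic stream function}

In this section we prove Proposition~\ref{stream}. We fix $T<T^\star$, take all norms in time over $[0,T]$, and set
\[
\beta=1+\|b_3\|_{L^\infty([0,T]\times\R^3)} .
\]
With $E=u_1b_2-u_2b_1$ and $F=u_3b_\h-b_3u_\h$, the equation on $b$ reads
\begin{equation}\label{induction}
(\partial_t-\eta\Delta)b_\h=-\nabla_\h^\perp E-\partial_3F,\qquad(\partial_t-\eta\Delta)b_3=\dive_\h F .
\end{equation}
Note that $|F|\lesssim\beta|U|$. We estimate successively $\nabla b_3$, $g$ and $\psi$ linearly in terms of $\beta$.

Let us start with $b_3$, which satisfies $\cL b_3=b\cdot\nabla u_3$. Taking the inner product with $-\Delta b_3$, we get
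\[
\frac12\frac d{dt}\|\nabla b_3\|_{L^2}^2+\eta\|\Delta b_3\|_{L^2}^2\le\|\nabla u\|_{L^2}\|\nabla b_3\|_{L^4}^2+\|b\cdot\nabla u_3\|_{L^2}\|\Delta b_3\|_{L^2}.
\]
We have $\|\nabla b_3\|_{L^4}^2\lesssim\|b_3\|_{L^\infty}\|\Delta b_3\|_{L^2}$. Moreover $b\cdot\nabla u_3$ belongs to $L^2_t(L^2)$ by \eqref{H} and \eqref{apriori}. Therefore
\begin{equation}\label{b3}
\|\nabla^2b_3\|_{L^2_t(L^2)}+\|\nabla b_3\|_{L^4_t(L^4)}\lesssim\beta .
\end{equation}

We turn to $g$. Let $P=\sum_{k\ge0}\Delta_k^\h$ be the horizontal Littlewood-Paley decomposition (see \cite{BCD}). Then
\[
g=Sb_\h+\sum_{k\ge0}g_k\quad\hbox{with}\quad g_k=-\Delta_k^\h\nabla_\h\Delta_\h^{-1}\partial_3b_3 .
\]
We apply Duhamel's formula to \eqref{induction} and bound $L^\infty$ norms by $L^1$ norms of Fourier transforms. This gives
\begin{align*}
\|Sb_\h(t)\|_{L^\infty}&\lesssim1+\int_0^t\Bigl(\frac{\|E(t-\tau)\|_{L^1}}{\tau^{1/2}}+\frac{\|F(t-\tau)\|_{L^2}}{\tau^{3/4}}\Bigr)d\tau\lesssim\beta,\\
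\|g_k(t)\|_{L^\infty}&\lesssim1+\int_0^t2^ke^{-c4^k\tau}\,\frac{\|F(t-\tau)\|_{L^2}}{\tau^{3/4}}\,d\tau\lesssim2^{\frac k2}\beta .
\end{align*}
For a second bound on $g_k$, we use the one dimensional inequality $\|f'\|_{L^\infty}^3\lesssim\|f\|_{L^\infty}\|f''\|_{L^2}^2$ on vertical lines. With Bernstein's inequality, it yields
\[
\|g_k\|_{L^\infty}\lesssim2^{-\frac k3}\|\partial_3b_3\|_{L^\infty_\vv(L^3_\h)}\lesssim2^{-\frac k3}\beta^{\frac13}\|\partial_3^2b_3\|_{L^2}^{\frac23}.
\]
Thus $\|g_k\|_{L^3_t(L^\infty)}\lesssim2^{-k/3}\beta$ by \eqref{b3}. Interpolating the two bounds gives $\|g_k\|_{L^{9/2}_t(L^\infty)}\lesssim2^{-k/18}\beta$, and so
\begin{equation}\label{gamma}
\|\gamma\|_{L^{9/2}_t(L^\infty)}\lesssim\beta .
\end{equation}

Now let us write the equation on $\psi$. Applying $P\Delta_\h^{-1}\curl_\h$ to the first equation of \eqref{induction}, we find
\[
(\partial_t-\eta\Delta)\psi=-E+SE-\partial_3P\Delta_\h^{-1}\curl_\h F .
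\]
By \eqref{BS}, $E=u_\h\cdot\nabla_\h\psi+u_1g_2-u_2g_1$. Hence
\begin{equation}\label{psi}
\cL\psi=SE-(u_1g_2-u_2g_1)-\psi\,\partial_3u_3+\partial_3\bigl(u_3\psi-P\Delta_\h^{-1}\curl_\h F\bigr).
\end{equation}
All the terms on the right-hand side fall within the scope of Lemma~\ref{nash}.
\begin{itemize}
\item As $\|SE\|_{L^\infty}\lesssim\|U\|_{L^\infty_\vv(L^2_\h)}^2$, the first term is bounded in $L^2_t(L^\infty)$.
\item By \eqref{apriori} and \eqref{gamma}, the second one has norm at most $C\beta$ in $L^{18/13}_t(L^6)$, and $\frac{13}9+\frac12<2$.
\item The operator $P\Delta_\h^{-1}\curl_\h$ maps $L^2(\R^2)$ into $H^1(\R^2)\subset L^{12}(\R^2)$. By \eqref{apriori}, $\psi$ is thus bounded in $L^4_t(L^{12})$. So the third term is bounded in $L^4_t(L^c)$, where $\frac1c=\frac1{12}+\frac1p<\frac13$.
\item For the same reason, $u_3\psi-P\Delta_\h^{-1}\curl_\h F$ has norm at most $C\beta$ in $L^4_t(L^{12})$.
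\end{itemize}
This proves \eqref{close} on $[0,T]$, with $C\beta$ in place of $C$. By the maximum principle for $\cL$, we also get $\|\psi\|_{L^\infty_t(L^\infty)}\lesssim\beta$.

\begin{proof}[Conclusion of the proof of Proposition~\ref{stream}]
It remains to bound $\beta$. Lemma~\ref{quartic} with $w=1$ and $m=2$ gives
\[
\|b\|_{L^4}^4\lesssim\|\psi\|_{L^\infty}^2\|\nabla b\|_{L^2}^2+\|\gamma\|_{L^\infty}^2\|b\|_{L^2}^2,
\]
so that $\|b\|_{L^4_t(L^4)}\lesssim\beta^{1/2}$. Hence $b\cdot\nabla u_3$ has norm at most $C\beta^{1/2}$ in $L^4_t(L^c)$, with $\frac1c=\frac14+\frac1p$. Since $p>4$, we have $\frac24+\frac3c<2$. Lemma~\ref{nash} and the maximum principle then give $\beta\lesssim\beta^{1/2}$. Thus $\beta$ is bounded independently of $T$.
\end{proof}

\section{Proof of the $L^m$ estimate for the modified velocity}

We have $\Pi=J\Pi+\cK\partial_3\Pi$. Replacing $\partial_3\Pi$ by its value given by the equation on $u_3$, we get $\Pi=\pi-(\partial_t-\nu\Delta)\Theta$. Therefore
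\begin{equation}\label{V}
\left\{\begin{array}{l}
\partial_tv+u\cdot\nabla v-\nu\Delta v-b\cdot\nabla b=-\nabla\pi-u\cdot\nabla\nabla\Theta,\\
\partial_tb+u\cdot\nabla b-\eta\Delta b-b\cdot\nabla v=b\cdot\nabla\nabla\Theta .
\end{array}\right.
\end{equation}
As $u$ and $b$ are divergence free, the right-hand side can be written $\dive H$, with
\begin{equation}\label{Hb}
|H|\lesssim|\pi|+|U||\nabla\Theta| .
\end{equation}
The field $v$ is not divergence free, but this plays no role. Let us set
\[
\cI_w=\int\frac{|\nabla_\h w|^2}w|V|^m+\|\gamma\|_{L^\infty}^2\cE_w .
\]
By Proposition~\ref{stream} and Lemma~\ref{quartic}, there is $C_1$, independent of $m$ and $w$, such that
\begin{equation}\label{B}
\cB_w\le C_1^2(\cD_w+\cI_w).
\end{equation}
We now fix $m$ once and for all, so that
\begin{equation}\label{m}
2<m\le\min\Bigl(\frac{12}5,\,p-2\Bigr)\quad\hbox{and}\quad(m-2)\bigl(\max(\nu,\eta)+C_1\bigr)\le\frac\mu4\,\cdotp
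\end{equation}

\begin{lem}\label{weighted}
For any smooth weight $w(t,x)$ as above, with bounded derivatives, we have
\begin{align*}
\frac d{dt}\cE_w+\mu\cD_w\le{}&\int|V|^m(\partial_tw+\nu\Delta w)+C\cI_w+C\int|V|^m\bigl(|u\cdot\nabla w|+|b\cdot\nabla w|\bigr)\\
&+C\int\frac{|\nabla w|^2}w|V|^{m-2}|b|^2+C\int|V|^{m-2}\bigl(w|H|^2+|\nabla w||V||H|\bigr).
\end{align*}
\end{lem}

\begin{proof}
We take the inner product of \eqref{V} with $w|V|^{m-2}V$. The time derivative and the transport term give
\[
\frac1m\frac d{dt}\cE_w-\frac1m\int|V|^m(\partial_tw+u\cdot\nabla w).
\]
The diffusion terms give
\[
\int w|V|^{m-2}\bigl(\nu|\nabla v|^2+\eta|\nabla b|^2\bigr)+\frac12\int\nabla\bigl(w|V|^{m-2}\bigr)\cdot\nabla\bigl(\nu|v|^2+\eta|b|^2\bigr).
\]
The first integral is at least $\mu\cD_w$. In the second one, the part where the derivative falls on $|V|^{m-2}$ is bounded by $(m-2)\max(\nu,\eta)\cD_w$. The other part equals
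\[
-\frac\nu m\int|V|^m\Delta w+\frac{\eta-\nu}2\int|V|^{m-2}\nabla w\cdot\nabla|b|^2 ,
\]
and the last term is bounded by $\frac\mu8\cD_w+C\int w^{-1}|\nabla w|^2|V|^{m-2}|b|^2$.

The two magnetic terms combine into $b\cdot\nabla(v\cdot b)$. After an integration by parts,
\[
\Big|\int w|V|^{m-2}\,b\cdot\nabla(v\cdot b)\Big|\le(m-2)\cD_w^{\frac12}\cB_w^{\frac12}+\int|V|^m|b\cdot\nabla w| .
\]
By \eqref{B}, the first term on the right is at most $(m-2)C_1(\cD_w+\cI_w)$. Finally,
\[
\Big|\int w|V|^{m-2}V\cdot\dive H\Big|\le\frac\mu8\cD_w+C\int|V|^{m-2}\bigl(w|H|^2+|\nabla w||V||H|\bigr).
\]
Thanks to \eqref{m}, at least $\frac\mu2\cD_w$ is left after absorption. Multiplying by $m$ gives the lemma.
\end{proof}

\begin{proof}[Conclusion of the proof of Proposition~\ref{Lm}]
We take $w=1$ and omit the index. Lemma~\ref{weighted} gives
\begin{equation}\label{glob}
\cE'+\mu\cD\lesssim\|\gamma\|_{L^\infty}^2\cE+\|H\|_{L^m}^2\,\cE^{1-\frac2m}.
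\end{equation}
Define $s$ and $\sigma$ by $\frac1s=\frac1m-\frac1p$ and $\frac1\sigma=\frac1m-\frac14$. By \eqref{m}, $s$ belongs to $[2,6]$. By \eqref{H},
\begin{equation}\label{easy}
\bigl\||U||\nabla\Theta|\bigr\|_{L^m}+\|u\cdot\nabla u_3\|_{L^m}\lesssim\|U\|_{L^s}.
\end{equation}
Let $A=\|U\|_{L^2_\vv(L^4_\h)}+\|\nabla b_3\|_{L^4}$. As $\|U\|_{L^2_\vv(L^4_\h)}^2\lesssim\|U\|_{L^2}\|\nabla U\|_{L^2}$, Proposition~\ref{stream} shows that $A$ belongs to $L^4([0,T^\star[)$. We claim that
\begin{equation}\label{pi}
\|\pi\|_{L^m}+\|\pi\|_{L^\infty_\vv(L^m_\h)}\lesssim\|U\|_{L^s}+A\,\|V\|_{L^m_\vv(L^\sigma_\h)}.
\end{equation}
Indeed, for $1\le a\le m$, the operators $\cK$ and $J^{1/2}=e^{\partial_3^2/2}$ map $L^a_\vv(L^m_\h)$ into $L^m\cap L^\infty_\vv(L^m_\h)$. Denoting by $R_i$ the Riesz transforms, which are bounded on $L^m$, we have
\[
J\Pi=\sum_{i,k}J^{\frac12}R_iR_kJ^{\frac12}(u_iu_k-b_ib_k),\qquad|u_iu_k-b_ib_k|\lesssim|U||V|+|U||\nabla\Theta| .
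\]
The products $|U||V|$ and $b\cdot\nabla b_3$ are bounded by $A\|V\|_{L^m_\vv(L^\sigma_\h)}$ in $L^a_\vv(L^m_\h)$, with $\frac1a=\frac12+\frac1m$ and $\frac1a=\frac14+\frac1m$ respectively. With \eqref{easy}, this proves \eqref{pi}.

The two dimensional Gagliardo-Nirenberg inequality applied to $|V|^{m/2}$, followed by H\"older's inequality in $x_3$, gives $\|V\|_{L^m_\vv(L^\sigma_\h)}^m\lesssim\cE^{1-\frac m4}\cD^{\frac m4}$. Thus \eqref{glob} becomes
\[
\cE'+\mu\cD\lesssim\bigl(\|\gamma\|_{L^\infty}^2+\|U\|_{L^s}^2\bigr)(1+\cE)+A^2\cE^{\frac12}\cD^{\frac12}.
\]
By Young's inequality and Gronwall's lemma, $\cE$ is bounded and $\cD$ is integrable in time. Then \eqref{pi} gives $\|\pi\|_{L^\infty_\vv(L^m_\h)}^2\lesssim\|U\|_{L^s}^2+A^2\cD^{1/2}$, which is integrable in time.
\end{proof}

\section{The closure of the estimates in a Morrey space}

In this section we prove Proposition~\ref{morrey}. Let us first build the weight. For $\delta>0$, set
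\[
\zeta(y)=e^{-\frac{y^2}{4\nu}}+\frac\delta{1+y^2}\quad\hbox{for }y\in\R,\qquad\chi(y_\h)=(1+|y_\h|^2)^{-\frac32}\quad\hbox{for }y_\h\in\R^2 .
\]
The operator $f\mapsto\nu f''+\frac12(yf)'$ annihilates the Gaussian. It maps $(1+y^2)^{-1}$ to a function which is negative outside a compact set. We can thus fix $\delta$ so small that
\[
\nu\zeta''+\frac12(y\zeta)'\le\frac{m-2}8\,\zeta .
\]
Thanks to its second term, $\zeta$ also satisfies $|\zeta'|\le C\zeta$.

Let $r_0$ in $]0,1]$ be a constant to be chosen. Fix $T<T^\star$ and define
\[
N=\sup\ r^{m-3}\int_\cC|V(t,x)|^mdx,
\]
the supremum being taken over $t\le T$ and all cubes $\cC$ of side $r\le r_0$ with axes parallel to the coordinates. This is finite because $V$ is bounded on $[0,T]\times\R^3$.

Consider $t_1\le T$ and such a cube of side $\rho\le r_0$, which we may suppose centered at the origin. For $K\ge1$, we set
\[
r=r(t)=\sqrt{\rho^2+t_1-t},\qquad w(t,x)=\frac1r\,\zeta\Bigl(\frac{x_3}r\Bigr)\chi\Bigl(\frac{x_\h}{Kr}\Bigr).
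\]
We work on $[t_0,t_1]$, where $t_0=\max(0,t_1+\rho^2-r_0^2)$, so that $r\le r_0$. From now on, constants do not depend on $K$, $N$, $T$ or the cube. Since $\chi$ is radially decreasing and $r$ decreases in time, we have
\begin{equation}\label{w}
\begin{gathered}
\partial_tw+\nu\Delta w\le\Bigl(\frac{m-2}8+\frac C{K^2}\Bigr)\frac w{r^2},\qquad|\partial_3w|\le\frac{Cw}r,\qquad|\nabla_\h w|\le\frac{Cw}{Kr},\\
\int_{\R^3}w\,dx\le CK^2r^2,\qquad\int_\R\sup_{x_\h}w\,dx_3\le C .
\end{gathered}
\end{equation}
Let us write
\[
\cR=\cD_w+r^{-2}\cE_w\quad\hbox{and}\quad\Lambda=\|\gamma\|_{L^\infty}^2+\|\pi\|_{L^\infty_\vv(L^m_\h)}^2 .
\]
By Propositions~\ref{stream} and~\ref{Lm}, $\Lambda$ is integrable on $[0,T^\star[$.

We tile $\R^3$ with cubes $\cC$ of side $r$. By \eqref{w}, $w$ is comparable to a constant on each of them. Applying Sobolev's inequality to $|V|^{m/2}$ on each cube and summing, we get, for any function $\Phi$,
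\begin{equation}\label{sob}
\int w|V|^m|\Phi|\le C\cR\,\sup_\cC\|\Phi\|_{L^{3/2}(\cC)} .
\end{equation}
By H\"older's inequality, $\|V\|_{L^{3/2}(\cC)}\le rN^{1/m}$ and $\|\nabla\Theta\|_{L^3(\cC)}^2\lesssim r^{2-6/p}\le r^{1/2}$. Hence
\begin{equation}\label{sob2}
\int w|V|^{m+1}\lesssim rN^{\frac1m}\cR\quad\hbox{and}\quad\int w|V|^m|\nabla\Theta|^2\lesssim r^{\frac12}\cR .
\end{equation}

We now estimate the terms of Lemma~\ref{weighted}. Let $\eps$ be in $]0,1[$. First of all, $\cI_w\lesssim K^{-2}\cR+\Lambda\cE_w$.

In the flux terms, the vertical derivative of $w$ meets only $u_3$ and $b_3$, which are bounded. For the horizontal derivatives, we use
\[
\frac{|U|}{Kr}\le\frac{|V|}{Kr}+\frac1{K^2r^2}+|\nabla\Theta|^2 .
\]
With \eqref{sob2}, this gives
\begin{equation}\label{flux}
\int|V|^m\bigl(|u\cdot\nabla w|+|b\cdot\nabla w|\bigr)\lesssim\Bigl(\frac{N^{1/m}}K+\frac1{K^2}+r^{\frac12}\Bigr)\cR .
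\end{equation}

Next comes the term due to $\nu\ne\eta$. By Young's inequality applied twice,
\[
r^{-2}|V|^{m-2}|b|^2\le\eps|V|^{m-2}|b|^4+\eps r^{-2}|V|^m+C_\eps r^{-m-2}.
\]
We multiply by $w$ and use \eqref{B} and \eqref{w} to obtain
\begin{equation}\label{mismatch}
\int\frac{|\nabla w|^2}w|V|^{m-2}|b|^2\le C\eps\cR+C\Lambda\cE_w+C_\eps K^2r^{-m}.
\end{equation}

Finally, we have $|\nabla w||V||H|\le\eps r^{-2}w|V|^2+C_\eps w|H|^2$, and \eqref{Hb} implies
\[
|V|^{m-2}|H|^2\lesssim|V|^{m-2}\pi^2+|V|^m|\nabla\Theta|^2+|\nabla\Theta|^{m+2}.
\]
By H\"older's inequality and the last bound of \eqref{w},
\[
\int w|V|^{m-2}\pi^2\le\cE_w^{1-\frac2m}\Bigl(\int w|\pi|^m\Bigr)^{\frac2m}\lesssim\Lambda(1+\cE_w).
\]
As $m+2\le p$, the mean value of $|\nabla\Theta|^{m+2}$ on a cube $\cC$ is at most $Cr^{-3(m+2)/p}\le Cr^{-m-2}$. Using also \eqref{sob2}, we get
\begin{equation}\label{source}
\int|V|^{m-2}\bigl(w|H|^2+|\nabla w||V||H|\bigr)\le\bigl(\eps+C_\eps r^{\frac12}\bigr)\cR+C_\eps\Lambda(1+\cE_w)+C_\eps K^2r^{-m}.
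\end{equation}

\begin{proof}[Conclusion of the proof of Proposition~\ref{morrey}]
We insert \eqref{w}, \eqref{flux}, \eqref{mismatch} and \eqref{source} into Lemma~\ref{weighted}. We choose first $\eps$ small, then $r_0$ small, and we take
\[
K=K_0\bigl(1+N^{\frac1m}\bigr)
\]
with $K_0$ large. The constants $\eps$, $r_0$ and $K_0$ do not depend on $N$ or $T$. We can choose them so that the total coefficient of $\cR$ is at most $\min(\mu,\frac{m-2}8)$. This leaves
\[
\frac d{dt}\cE_w\le\frac{m-2}{4r^2}\,\cE_w+C\Lambda(1+\cE_w)+CK^2r^{-m}.
\]
Since $r'=-1/(2r)$, the function $y=r^{m-2}\cE_w$ satisfies
\[
y'+\frac{m-2}{4r^2}\,y\le C\Lambda(1+y)+\frac{CK^2}{r^2}\,\cdotp
\]
The damping has the same dependence on $r$ as the last term. Gronwall's lemma thus gives
\[
y(t_1)\lesssim y(t_0)+K^2 .
\]
If $t_0>0$, then $r(t_0)=r_0$, and $y(t_0)\lesssim r_0^{m-3}\|V(t_0)\|_{L^m}^m\lesssim1$ by Proposition~\ref{Lm}. If $t_0=0$, then $y(0)\lesssim\|V(0)\|_{L^\infty_\vv(L^m_\h)}^m\lesssim1$.

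At time $t_1$, we have $w\gtrsim1/\rho$ on the cube of side $\rho$. Taking the supremum over $t_1$ and over all cubes, we infer that
\[
N\lesssim K^2\lesssim1+N^{\frac2m}.
\]
As $m>2$, $N$ is bounded independently of $T$. For cubes of side $r\le r_0$, the proposition now follows from H\"older's inequality and the bound on $\nabla\Theta$ in $L^p$. For larger cubes, it follows from \eqref{energy}.
\end{proof}

\section{Proof of the continuation theorem}

We use two cases of the refined Sobolev inequality \cite[Theorem 2.42]{BCD}:
\[
\|f\|_{L^3}^3\lesssim\|f\|_{\dot B^{-2}_{\infty,\infty}}\|\nabla f\|_{L^2}^2,\qquad\|f\|_{L^4}^4\lesssim\|f\|_{\dot B^{-1}_{\infty,\infty}}^2\|\nabla f\|_{L^2}^2 .
\]

\begin{proof}[Proof of Theorem~\ref{cont}]
Assume that all the properties hold. Let $X=\|\nabla U\|_{L^2}^2$, $Y=\|\nabla\nabla_\h u\|_{L^2}^2$ and $Z=\|\Delta U\|_{L^2}^2$. The bound in $\dot B^{-1}_{\infty,\infty}$ gives
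\begin{equation}\label{GN}
\|\nabla U\|_{L^3}^3\lesssim Z,\qquad\|\nabla_\h u\|_{L^3}^3\lesssim Y,\qquad\|b\|_{L^4}^4\lesssim X .
\end{equation}
Let us perform the $H^1$ estimate. We have
\[
\int(u\cdot\nabla u)\cdot\Delta u=-\sum_{i,k,\ell}\int\partial_ku_i\,\partial_iu_\ell\,\partial_ku_\ell .
\]
As $\partial_3u_3=-\dive_\h u_\h$, each term contains a horizontal derivative, so the sum is bounded by $CY^{1/3}Z^{2/3}$. The terms containing $b$ are bounded by $C\int|b||\nabla U||\nabla^2U|$. For $\int(u\cdot\nabla b)\cdot\Delta b$, this requires two integrations by parts. Thus
\[
X'+\mu Z\le C_2Y+C\bigl\||b||\nabla U|\bigr\|_{L^2}^2 .
\]
On the other hand, Kukavica and Ziane \cite{KZ} proved that
\[
\Big|\int(u\cdot\nabla u)\cdot\Delta_\h u\Big|\lesssim\int|u_3||\nabla u||\nabla\nabla_\h u| .
\]
Taking the inner product of the equation on $u$ with $-\Delta_\h u$, we deduce that
\[
\frac d{dt}\|\nabla_\h u\|_{L^2}^2+\nu Y\lesssim\|u_3\|_{L^\infty}^2X+\bigl\||b||\nabla U|\bigr\|_{L^2}^2 .
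\]
By \eqref{GN}, $\||b||\nabla U|\|_{L^2}^2\lesssim\|b\|_{L^6}^2Z^{2/3}$. Therefore $\widetilde X=X+C_2\nu^{-1}\|\nabla_\h u\|_{L^2}^2$ satisfies
\begin{equation}\label{X}
\widetilde X'+\frac\mu2Z\le C\|u_3\|_{L^\infty}^2X+C\|b\|_{L^6}^6 .
\end{equation}
As in Lemma~\ref{quartic}, an integration by parts gives
\[
\int|b|^6\le C\eps\int|b|^4|\nabla b|+\|\gamma_\eps\|_{L^\infty}\int|b|^5 .
\]
By Young's inequality and \eqref{GN}, we get
\[
\|b\|_{L^6}^6\le C\eps^3Z+C\|\gamma_\eps\|_{L^\infty}^2X,
\]
with $C$ independent of $\eps$. For $\eps$ small, \eqref{X} and Gronwall's lemma bound $X$ on $[0,T^\star[$. This contradicts Theorem~\ref{local}.
\end{proof}

We also need the De Giorgi-Nash theorem for divergence free drifts, in the form due to Seregin, Silvestre, \v Sver\'ak and Zlato\v s \cite{SSSZ} (see also \cite{FV}). Suppose that $u=\dive D$, where $D$ is a skew symmetric matrix bounded in $L^\infty_t(BMO)$. Then any bounded regular solution of $\cL\theta=0$ on $[t-\tau,t]\times\R^3$ satisfies
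\begin{equation}\label{DG}
|\theta(t,x)-\theta(t,x')|\le C\Bigl(\frac{|x-x'|}{\sqrt\tau}\Bigr)^\alpha\|\theta\|_{L^\infty},
\end{equation}
where $C$ and $\alpha>0$ depend only on $\eta$ and on the norm of $D$.

\begin{proof}[Conclusion of the proof of Theorem~\ref{main}]
Assume \eqref{H}. By Proposition~\ref{morrey}, $\sqrt\tau\,\|e^{\tau\Delta}U(t)\|_{L^\infty}\le C$ for all $\tau>0$. This means that $U$ is bounded in $\dot B^{-1}_{\infty,\infty}$.

Moreover, $u=\dive D$ with $D_{ik}=\Delta^{-1}(\partial_ku_i-\partial_iu_k)$. A potential of order one of a function satisfying the bound of Proposition~\ref{morrey} belongs to $BMO$ (see \cite{Adams}). So \eqref{DG} applies. Combining it with \eqref{close} for $s=t-\tau$, we get
\[
|\psi(t,x)-\psi(t,x')|\le C\tau^\kappa+C\Bigl(\frac{|x-x'|}{\sqrt\tau}\Bigr)^\alpha\quad\hbox{for }0<\tau\le t<T^\star .
\]
Since $\nabla\psi$ is bounded on $[0,T^\star/2]\times\R^3$, the functions $\psi(t)$ have a common modulus of continuity for $t<T^\star$.

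Given $\eps>0$, we can thus choose a mollifier $\varphi$ such that $\psi_\eps=\psi-\varphi*\psi$ satisfies $|\psi_\eps|\le\eps$. Then $\gamma_\eps=\gamma+(\nabla_\h^\perp\varphi*\psi,0)$ belongs to $L^2_t(L^\infty)$ by Proposition~\ref{stream}. As $u_3$ is bounded, this contradicts Theorem~\ref{cont}.
\end{proof}

\section{The case of equal coefficients}

In this section we prove Theorem~\ref{equal}. By scaling, we may take $\nu=\eta=1$. Suppose that $T^\star$ is finite and that $u_3$ belongs to $L^q_t(L^p)$. Decreasing $q$ if necessary, we may assume that $\frac2q+\frac3p=\frac12$. In particular $q\ge4$ and $p\ge6$.

We rely on \cite[Theorem 1.2 and Remark 1.4]{CQZ}. It states that a finite energy suitable weak solution is bounded in a backward parabolic neighborhood of a point, provided that near this point each of $u_3$ and $b_3$ belongs to some $L^a_t(L^c)$ with $\frac2a+\frac3c<1$. The energy gives this for $b_3$ only with $\frac2a+\frac3c=1$. Our task is to obtain a strict inequality.

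As in \cite{Y1,Y2}, the $L^\ell$ estimate on $\cL b_3=\dive(u_3b)$ reads, for $\ell\ge2$,
\begin{equation}\label{Ll}
\frac d{dt}\|b_3\|_{L^\ell}^\ell+c\,\bigl\|\nabla|b_3|^{\frac\ell2}\bigr\|_{L^2}^2\le C\int|u_3b|^2|b_3|^{\ell-2}.
\end{equation}
By \eqref{energy}, $b$ belongs to $L^a_t(L^c)$ with $\frac1a=\frac12-\frac1q$ and $\frac1c=\frac13-\frac1p$. Hence $u_3b\in L^2_t(L^3)$. Taking $\ell=3$, we find that $|b_3|^{3/2}$ belongs to $L^\infty_t(L^2)\cap L^2_t(H^1)$, and so $b_3\in L^4_t(L^6)$. As $\|u_3\|_{L^6}\le\|u_3\|_{L^2}+\|u_3\|_{L^p}$, the function
\[
M=\|u_3\|_{L^6}+\|b_3\|_{L^6}
\]
belongs to $L^4([0,T^\star[)$.

Let us show that this improves the integrability of the whole solution. Set
\[
\varrho=\int|U|^2dx_\h,\qquad d=\int|\nabla U|^2dx_\h,\qquad\Phi=\int\bigl((|U|^2+2\Pi)u_3-2(u\cdot b)b_3\bigr)dx_\h .
\]
Then $\partial_t\varrho-\partial_3^2\varrho+2d=-\partial_3\Phi$. Multiplying by $\varrho$, we get
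\[
\frac d{dt}\|\varrho\|_{L^2(\R)}^2+W\le\|\Phi\|_{L^2(\R)}^2\quad\hbox{with}\quad W=\int_\R\bigl(|\partial_3\varrho|^2+\varrho\,d\bigr)dx_3 .
\]
The Riesz transforms are bounded on $L^3_\vv(L^{6/5}_\h)$ (see \cite{Liz}), and $\||U|^2\|_{L^{6/5}_\h}\lesssim\varrho^{5/6}d^{1/6}$. Using also $\|\varrho\|_{L^4}^4\lesssim\|\varrho\|_{L^2}^3\|\partial_3\varrho\|_{L^2}$, we obtain
\[
\|\Phi\|_{L^2}^2\lesssim M^2\Bigl(\int\varrho^{\frac52}d^{\frac12}\Bigr)^{\frac23}\le M^2\Bigl(\int\varrho\,d\Bigr)^{\frac13}\Bigl(\int\varrho^4\Bigr)^{\frac13}\lesssim M^2\|\varrho\|_{L^2}W^{\frac12}.
\]
By Gronwall's lemma, $W$ is integrable in time. As $\|U\|_{L^4}^4\lesssim\int\varrho\,d$, we conclude that $U\in L^4_t(L^4)$.

\begin{proof}[Conclusion of the proof of Theorem~\ref{equal}]
We go back to \eqref{Ll} with $\ell=4$ and set $f=b_3^2$. For $T<T^\star$, with norms in time taken over $[0,T]$,
\[
\|f\|_{L^\infty_t(L^2)}^2+\|\nabla f\|_{L^2_t(L^2)}^2\lesssim1+\|u_3\|_{L^q_t(L^p)}^2\|b\|_{L^4_t(L^4)}^2\|f\|_{L^a_t(L^c)},
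\]
where now $\frac1a=\frac12-\frac2q$ and $\frac1c=\frac12-\frac2p$. We have $\frac2a+\frac3c=\frac32$ and $2\le c\le6$. So the last factor is bounded by a constant times the square root of the left-hand side. Hence $b_3\in L^\infty_t(L^4)$.

By the result of \cite{CQZ}, $U$ is bounded in a backward neighborhood of every point $(T^\star,x_0)$. For large $|x_0|$, the bound is uniform. Indeed, $|U|^3+|\Pi|^{3/2}$ is integrable on $[0,T^\star[\times\R^3$. Its integral over a parabolic cylinder of fixed size thus tends to $0$ as $|x_0|\to\infty$, and the $\eps$-regularity theorem of \cite{HX2} applies. By compactness, $U$ is bounded on $[0,T^\star[\times\R^3$. The standard $H^1$ estimate then bounds $\|\nabla U\|_{L^2}$, which contradicts Theorem~\ref{local}.
\end{proof}

\end{document}
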